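# Independence, Not Linearity, Makes Data Pricing Approximable

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller posts a pricing function for each of $m$ datasets, and each of $n$ buyers purchases her favorite bundle within her budget. Chaudhury, Garg, Sharma and Song (2026) showed that revenue-maximizing prices can be found in polynomial time when valuations are linear. They left non-linear valuations open, and conjectured that linear prices always earn half of the optimal revenue.

We give a constant-factor approximation for arbitrary monotone valuations that are additive across datasets, or across blocks of boundedly many datasets. The ratio is $(1-1/e)/2-\varepsilon$, and it approaches $1$ when each block is worth little compared with a budget. For concave piecewise-linear learning curves and convex prices, the approximation threshold is exactly $1-1/e$. Exact optimization has a sharp boundary: it is possible with one learning curve, but any two different curves make the problem APX-hard. If noise is correlated across datasets, then even with bundle prices the threshold falls to $1/H_n$, where $H_n$ is the $n$th harmonic number.

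Finally, we disprove the conjecture. The worst-case ratio between optimal and linear pricing is $(1+o(1))\ln n/\ln\ln n$.

## 1 Introduction

The value of data is rarely proportional to its quantity. Prediction error typically falls quickly over the first records and slowly afterwards, while some models are useless until they have seen enough examples. These *learning curves* vary from buyer to buyer. A seller has to price for all of them at once, knowing that each buyer divides a limited budget among the datasets on offer.

Chaudhury, Garg, Sharma and Song developed a theory of this problem for linear valuations. They first showed that optimal linear prices are APX-hard to find and can be approximated within $1-1/e$ [CGSS26a]. They then showed that optimal non-linear prices are piecewise linear and convex (PLC) and can be computed by a linear program [CGSS26b]. The latter paper leaves two questions. Its experiments replace the true valuations by linear ones, because no method is known for non-linear valuations. It also conjectures that linear prices lose at most a factor of two.

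We address both questions. The difficulty with the first is that the linear theory rests on *budget exhaustion*: after the prices are convexified, a buyer who wants more than she can afford spends everything. Without linearity, convexification can lose revenue, and a buyer facing non-convex prices may leave almost all of her budget unspent. We show that halving the prices restores an approximate form of budget exhaustion, whatever the learning curves. This leads to a constant-factor algorithm as long as the datasets contribute independently. Without that independence, no efficient algorithm has a better guarantee than a flat fee.

### 1.1 Our Model

There are $n$ buyers and $m$ datasets. A bundle $x\in[0,1]^m$ contains an $x_j$ fraction of dataset $j$. Buyer $i$ has a finite budget $b_i$ and a continuous monotone valuation $v_i$ with $v_i(\mathbf 0)=0$. The *linear* case is $v_i(x)=\sum_j\tau_{ij}x_j$.

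**The revenue-maximization problem.** As in [CGSS26b], a *pricing* has the form $p(x)=\sum_jp_j(x_j)$, where each $p_j$ is monotone and lower semicontinuous and $p_j(0)=0$. Buyer $i$ maximizes $v_i(x)-p(x)$ subject to $p(x)\le b_i$, breaking ties in the seller's favor. The seller maximizes the sum of the payments. A pricing is *convex* or *linear* if every $p_j$ is.

**Block-additive valuations.** Valuations are *block-additive of width $k$* if the datasets are partitioned into blocks $B$ of size at most $k$ and
$$v_i(x)=\sum_Bv_{iB}(x_B).$$
Each $v_{iB}$ is an arbitrary continuous monotone function vanishing at $\mathbf 0$. Width one allows a different learning curve for every buyer and dataset. Larger widths also allow substitutes and complements inside a block.

### 1.2 Our Contributions

1. **Arbitrary learning curves.** For every fixed width, we approximate the optimal revenue within $(1-1/e)/2-\varepsilon\approx0.316$. If no block is worth more than a $\delta$ fraction of a budget, the ratio is $1-2\sqrt\delta-\varepsilon$ (Theorem 1).

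2. **The threshold for convex prices.** For concave piecewise-linear curves, the best convex pricing can be approximated within $1-1/e-\varepsilon$, and exceeding $1-1/e$ is NP-hard. The same reduction shows that Theorem 1 is within a factor of two of the best possible, and that the ratio of [CGSS26a] is optimal (Theorem 3).

3. **A dichotomy.** The problem is solvable in polynomial time if all learning curves are multiples of one curve. It is APX-hard for every family containing two different curves (Theorem 4).

4. **Correlated datasets.** In the Gaussian model behind [CGSS26a, CGSS26b], allowing correlated noise makes it NP-hard to exceed the ratio $1/H_n$. A flat fee attains this ratio (Theorem 5).

5. **The linearity gap.** Conjecture 1 of [CGSS26b] fails with eight buyers. The worst-case gap is $(1+o(1))\ln n/\ln\ln n$ (Theorem 6).

### 1.3 Related Work

The closest algorithmic result is due to Chawla, Rezvan, Teng and Tzamos [CRTT22]. In our terms, they give an approximation scheme for one block of constant width when buyers have no budgets. Theorem 2 extends their scheme to budgets, and uses their idea of separating price scales and running a dynamic program over the scales. Without budgets, different blocks can be priced independently. The coupling of blocks through budgets is what Theorem 1 resolves. Chen, Huh and Kandasamy [CHK24] study learning curves for a single dataset, also without budgets. Some restriction on interactions is known to be necessary, since item pricing is hard to approximate for unit-demand buyers [Bri08, CLN13].

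Non-linear pricing for buyers with private budgets goes back to Che and Gale [CG00]. Carbajal and Mu'alem [CM26] show that small menus can lose an unbounded factor when one item is sold by lotteries with ex-post constraints. That is the closest predecessor of the lower bound in Theorem 6, although their buyers face different constraints.

We use several standard tools. Discounting prices to absorb small errors is an idea attributed to Nisan (see [CHK07]). Our use of a configuration LP follows [FGMS11], and the $1-1/e$ rounding bound appears in [AM04]. Buyers at geometrically spaced scales are common in pricing reductions [Bri08]. The proof of Theorem 5 combines a chain of buyer types, as in [CDW13], with a Gaussian version of span programs [KW93].

## 2 Technical Overview

This section states the results and explains the main ideas. Full proofs are in the appendices.

### 2.1 The Model

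**Definition 1 (Revenue).** A buyer's *choice* is a most expensive bundle among her utility-maximizing affordable bundles. It exists by compactness. We write $r(p\mid v,b)$ for its price, and set
$$r_i(p)=r(p\mid v_i,b_i),\qquad R(p)=\sum_ir_i(p),\qquad \mathrm{OPT}=\sup_pR(p).$$
The price $\infty$ is shorthand for a price above every buyer's value.

We use two results of [CGSS26b].

**Fact 1 (Budget exhaustion).** If $v(x)=\sum_jv_j(x_j)$, then
$$r(p\mid v,b)\le\min\Big(b,\ \sum_jr(p_j\mid v_j,\infty)\Big).$$
Equality holds if $p$ is continuous and $v-p$ is concave.

**Fact 2 (Linear valuations).** Let $P_1,\dots,P_m$ be independent, nonnegative, finitely supported random variables. Consider the PLC pricing in which a $\Pr[P_j=\sigma]$ fraction of dataset $j$ has slope $\sigma$. A linear buyer $i$ pays
$$\min\Big(b_i,\ \sum_j\mathbb E\big[P_j\mathbf 1(P_j\le\tau_{ij})\big]\Big).$$
If all buyers are linear, a pricing of this form is optimal and can be found in polynomial time.

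**The input.** Arbitrary valuations are given as tables of rational values on the grid $\{0,1/L,\dots,1\}^B$, one for each buyer and block. A *grid pricing* is one whose components are constant on each interval $((t-1)/L,t/L]$. Under such a pricing, we may assume that buyers choose grid bundles. Let $\mathrm{OPT}_L$ be the supremum of $R$ over grid pricings.

Put $\omega=\max_i\min(b_i,v_i(\mathbf 1)/m)$, which is positive unless $\mathrm{OPT}=0$. The grid is *$\varepsilon$-fine* if
$$|v_i(x)-v_i(y)|\le\varepsilon^2\omega/n\qquad\text{whenever }\|x-y\|_\infty\le1/L.$$
For multiples of fixed Hölder-continuous curves, such as power laws, it suffices to take $L$ polynomial in $n$, $m$, $1/\varepsilon$ and $\max_iv_i(\mathbf 1)/b_i$. If each dataset consists of $L$ indivisible records, the benchmark is $\mathrm{OPT}_L$ and no fineness assumption is needed.

### 2.2 Pricing with Arbitrary Learning Curves

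**Theorem 1 (Main theorem).** *Fix $k$ and $\varepsilon>0$. Given block-additive valuations of width $k$ on an $\varepsilon$-fine grid, one can compute in polynomial time a pricing with revenue at least*

1. *$\big(\tfrac12(1-1/e)-4\varepsilon\big)\mathrm{OPT}$ in general;*
2. *$(1-2\sqrt\delta-4\varepsilon)\mathrm{OPT}$ if $v_{iB}(\mathbf 1)\le\delta b_i$ for all $i$ and $B$;*
3. *$(1-4\varepsilon)\mathrm{OPT}$ if there is only one block.*

#### 2.2.1 Step 1: Approximate Budget Exhaustion

Let $p_B$ be the restriction of $p$ to block $B$. The *stand-alone payment*
$$q_{iB}(p_B)=r(p_B\mid v_{iB},b_i)$$
is what buyer $i$ would pay if only this block were on sale. Put $Q_i(p)=\sum_Bq_{iB}(p_B)$.

The payment $r_i(p)$ can be far below $\min(b_i,Q_i(p))$. Suppose a buyer with budget $1$ values two datasets at $2$ and $1.5$, and they are sold for flat fees $0.01$ and $1$. She buys the first and cannot afford the second. A uniform discount always repairs this.

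**Lemma 1.** *For every pricing $p$ and every $\alpha\in(0,1]$,*
$$r_i(p)\le\min\big(b_i,Q_i(p)\big),\qquad r_i(\alpha p)\ge\min\Big(\alpha Q_i(p),\ b_i-\alpha\max_Bq_{iB}(p_B)\Big).$$
*In particular, $r_i(p/2)\ge\frac12\min(b_i,Q_i(p))$.*

#### 2.2.2 Step 2: Pricing One Block

**Theorem 2.** *Fix $k$ and $\varepsilon>0$. Given a block $B$ of size at most $k$ and weights $w_i\ge0$, one can find in polynomial time a grid pricing that maximizes $\sum_iw_iq_{iB}(p_B)$ over grid pricings within a factor $1-\varepsilon$.*

The proof confines prices to narrow windows separated by wide gaps. To a buyer spending in one window, the lower windows look free. This lets us optimize the windows one after another.

#### 2.2.3 Composing the Steps Using an LP

Lemma 1 replaces the buyers' knapsack problems by the objective $\sum_i\min(b_i,Q_i(p))$. We relax it by choosing a distribution over grid pricings $\pi$ for each block:
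$$
\begin{aligned}
\max\quad&\sum_ir_i\\
\text{where}\quad&r_i\le b_i,\qquad r_i\le\sum_B\sum_\pi z_{B\pi}\,q_{iB}(\pi)&&\forall i,\\
&\sum_\pi z_{B\pi}\le1,\qquad z\ge0&&\forall B.
\end{aligned}\tag{1}
$$
Theorem 2 approximately separates the dual of (1). We solve the LP, round the blocks independently, and halve the prices. Appendix A gives the details.

### 2.3 The Threshold for Convex Prices

Convex prices and concave valuations satisfy budget exhaustion exactly, so halving is unnecessary.

**Theorem 3.** *Let $v_i(x)=\sum_jv_{ij}(x_j)$, where each $v_{ij}$ is concave and piecewise linear and is given by its pieces. For every $\varepsilon>0$:*

1. *A PLC pricing earning a $1-1/e-\varepsilon$ fraction of the best convex revenue can be found in polynomial time.*
2. *It is NP-hard to approximate the best convex revenue, or $\mathrm{OPT}$, within $1-1/e+\varepsilon$.*
3. *For linear valuations, it is NP-hard to approximate the best linear revenue within $1-1/e+\varepsilon$.*

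The hard instances have fine grids of polynomial size, so part 2 also applies to the input model of Theorem 1. In the reduction, richer buyers need less data. Selling a dataset to one wealth class therefore gives it almost for free to all richer classes. The proof is in Appendix B.

### 2.4 A Dichotomy for Learning Curves

A *curve* is a continuous monotone function $f:[0,1]\to[0,1]$ with $f(0)=0$ and $f(1)=1$ that is strictly increasing until it reaches $1$. For a set $\mathcal F$ of curves, let $\mathrm{Pricing}(\mathcal F)$ be the problem with valuations
$$v_i(x)=\sum_j\tau_{ij}f_{ij}(x_j),\qquad f_{ij}\in\mathcal F.$$

**Theorem 4.** *If $|\mathcal F|=1$, then $\mathrm{Pricing}(\mathcal F)$ is solvable in polynomial time. If $|\mathcal F|\ge2$, it is APX-hard.*

For example, the curves $x$ and $x^{0.99}$ already rule out an approximation scheme unless $\mathrm P=\mathrm{NP}$. The reduction uses a maximal interval on which one curve exceeds the other. Suitable buyers make its endpoints more profitable than its interior, and the two endpoints encode a Boolean variable. The proof is in Appendix C.

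### 2.5 Correlated Datasets

The linear valuations of [CGSS26a] arise as follows. Buyer $i$ estimates a Gaussian parameter $\theta_i$, and her value is her gain in precision. Each record of dataset $j$ reveals $\theta_i+\eta_j$, where the Gaussian noise terms are independent.

We keep different records independent, but let the noise vector $(\eta_1,\dots,\eta_m)$ of one record have a positive definite covariance matrix $\Sigma_i$. Observing that record in a set $S$ of datasets adds precision
$$F_i(S)=\frac1{\min\{\lambda^{\mathsf T}\Sigma_i\lambda:\ \sum_j\lambda_j=1,\ \operatorname{supp}\lambda\subseteq S\}},\qquad F_i(\emptyset)=0.$$
Buying a fraction $x_j$ means receiving the first $x_j$ fraction of the records. After normalization,
$$v_i(x)=\int_0^1F_i(\{j:x_j>t\})\,dt.\tag{2}$$
Diagonal matrices give back linear valuations. Here we also allow *bundle pricings*, which are monotone lower semicontinuous functions on $[0,1]^m$ that vanish at $\mathbf 0$ and need not be sums over datasets.

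**Theorem 5.** *A flat fee for all the data always earns a $1/H_n$ fraction of the best bundle revenue. Conversely, fix $n\ge2$ and $\varepsilon>0$. Given $\Sigma_1,\dots,\Sigma_n$, with valuations (2) and unit budgets, it is NP-hard to distinguish between these cases:*

- *some linear pricing earns at least $H_n-\varepsilon$;*
- *every bundle pricing earns at most $1+\varepsilon$.*

With correlated noise, therefore, more flexible prices no longer restore tractability. The proof is in Appendix D.

### 2.6 Linearity Gap

We return to linear valuations. Let $\mathrm{LIN}$ be the best linear revenue. Conjecture 1 of [CGSS26b] states that $\mathrm{OPT}\le2\,\mathrm{LIN}$.

**Example 1.** There is one dataset. Five buyers have value $3$ and budget $2$, two have value $9$ and budget $5$, and one has value $1500$ and budget $19$. A linear price of at most $3$ earns at most $10+3\cdot3=19$. A price in $(3,9]$ earns at most $10+9=19$, and a higher price earns at most $19$.

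Now use slopes $3$, $9$ and $1500$ on segments of lengths $\frac23$, $\frac13-\frac1{100}$ and $\frac1{100}$. The revenue is $10+2\cdot4.91+19=38.82>2\cdot19$.

**Theorem 6.** *The supremum of $\mathrm{OPT}/\mathrm{LIN}$ over instances with $n$ linear buyers and any number of datasets is*
$$(1+o(1))\frac{\ln n}{\ln\ln n}.$$
*The lower bound holds with one dataset.*

The proof is in Appendix E.

## 3 Open Problems

We have not determined the exact threshold for unrestricted prices with block-additive valuations. It lies between $(1-1/e)/2$ and $1-1/e$. It would also be useful to remove the dependence on the grid size in Theorem 1 for concave curves, as Theorem 3 does for convex prices.

## A Details on Pricing with Arbitrary Learning Curves

Section A.1 reduces the problem to grid pricings. Sections A.2 and A.3 prove Lemma 1 and Theorem 2, and Section A.4 combines them.

### A.1 Discretization

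**Lemma 2.** *We have $\mathrm{OPT}_L\ge\omega$. If the grid is $\varepsilon$-fine, then $\mathrm{OPT}_L\ge(1-2\varepsilon)\mathrm{OPT}$.*

*Proof.* For each buyer $i$, some dataset $j$ adds value at least $v_i(\mathbf 1)/m$ to datasets $1,\dots,j-1$. Give those earlier datasets away, withhold the later ones, and sell $j$ for the flat fee $\min(b_i,v_i(\mathbf 1)/m)$. Buyer $i$ pays this fee, which proves the first claim.

For the second, put $\eta=\varepsilon^2\omega/n$. Obtain $y^-$ from a bundle $y$ by moving each positive coordinate to the largest grid point strictly below it. Given a pricing $p$, define the grid pricing $p'(y)=(1-\varepsilon)p(y^-)$. Note that $p'\le(1-\varepsilon)p$.

Let $x$ and $y$ be buyer $i$'s choices at $p$ and $p'$. Suppose $p(y^-)<p(x)$. Then $y^-$ is affordable at $p$, and $x$ is affordable at $p'$, so
$$v_i(x)-p(x)\ge v_i(y^-)-p(y^-),$$
$$v_i(y^-)+\eta-(1-\varepsilon)p(y^-)\ge v_i(x)-(1-\varepsilon)p(x).$$
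Adding gives $p(y^-)\ge p(x)-\eta/\varepsilon$. This also holds when $p(y^-)\ge p(x)$. Summing over buyers yields $R(p')\ge(1-\varepsilon)R(p)-\varepsilon\omega$. ∎

The same two inequalities show that a discount of $1-\varepsilon$ absorbs errors of size $\eta$ in the valuations, at a further cost of $2\eta/\varepsilon$ per buyer. Irrational table entries can therefore be rounded.

### A.2 Approximate Budget Exhaustion

*Proof of Lemma 1.* Fix buyer $i$. Let $x_B$ be her stand-alone choice in block $B$, with price $q_B$, and let $Q=\sum_Bq_B$.

For the upper bound we may assume $Q<b_i$. Then the bundle $x=(x_B)_B$ is affordable. Let $y$ be her choice at $p$. Each $y_B$ is affordable on its own, so its utility is at most that of $x_B$. Since $y$ is optimal, equality holds in every block. The tie-breaking rule gives $p_B(y_B)\le q_B$ for all $B$.

For the lower bound, let $y$ be her choice at $\alpha p$. If $p_B(y_B)\ge q_B$ for all $B$, she pays at least $\alpha Q$. Otherwise take a block with $p_B(y_B)<q_B$. Then $y_B$ is affordable on its own at the undiscounted prices, and so
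$$v_{iB}(x_B)-v_{iB}(y_B)\ge q_B-p_B(y_B)\ge\alpha\big(q_B-p_B(y_B)\big).$$
At the prices $\alpha p$, replacing $y_B$ by $x_B$ thus raises her payment without lowering her utility. The new bundle must be unaffordable, which gives $\alpha p(y)+\alpha q_B>b_i$.

The last assertion follows from $q_B\le b_i$. ∎

### A.3 Pricing One Block

We prove Theorem 2. Drop the subscript $B$, write $R_w(p)=\sum_iw_iq_i(p)$, and let $R^*$ be the supremum of $R_w$ over grid pricings. Assume that $1/\varepsilon\ge10$ is an integer.

Put $\mu_i=\min(b_i,v_i(\mathbf 1)/k)$. As in Lemma 2, $R^*\ge w_i\mu_i$. Buyers with $\mu_i=0$ never pay, and we discard them.

**Windows.** Let $\gamma=1+\varepsilon^2$, and call its integer powers *levels*. Let $a$ be the least integer with $\gamma^a\ge k/\varepsilon^2$, and put $T=ak/\varepsilon$. For a shift $\sigma\in\{0,\dots,T-1\}$, we *ban* the level $\gamma^t$ if $(t-\sigma)\bmod T<a$.

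The remaining levels form *windows* of $T-a$ consecutive levels. If window $s$ has lowest level $\ell_s$ and highest level $h_s$, then
$$kh_{s-1}\le\varepsilon^2\ell_s.\tag{3}$$
A window is *relevant* if it contains a level between $\varepsilon\min_i\mu_i/(2kn)$ and $\max_ib_i$. There are polynomially many relevant windows.

A grid pricing $p$ is *layered* if every value $p_j(x_j)$ is $0$, $\infty$, or an unbanned level. Its *layer* $p^s$ replaces component values below $\ell_s$ by $0$, and those above $h_s$ by $\infty$. Its *score* is
$$\mathrm{Sc}(p)=\sum_{s\text{ relevant}}R_w(p^s).$$

We first show that a high score can be turned into revenue.

**Lemma 3.** *Every layered pricing satisfies $R_w((1-\varepsilon)p)\ge(1-3\varepsilon)\mathrm{Sc}(p)$.*

*Proof.* Fix a buyer $i$ who pays in some relevant layer, and let $s$ be the highest such layer. Let $x$ be her choice at $p^s$ and put $\rho=p^s(x)$. Then $\ell_s\le\rho\le kh_s$. By (3), her payment in layer $s-t$ is at most $\varepsilon^{2t}\rho$. Her payments over all relevant layers therefore sum to at most $\rho/(1-\varepsilon^2)$.

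Also by (3), $p(x)\le(1+\varepsilon^2)\rho$. At the prices $(1-\varepsilon)p$, the bundle $x$ thus costs at most $(1-\varepsilon+\varepsilon^2)\rho\le b_i$. Let $y$ be her choice at those prices. We claim that $p(y)\ge(1-\varepsilon)\rho$.

We may assume $p(y)<\rho$. Since $\rho<\ell_{s+1}$, no component of $p(y)$ lies above window $s$. Hence $p^s(y)\le p(y)<b_i$. The optimality of $x$ and of $y$ gives
$$v_i(x)-\rho\ge v_i(y)-p(y),$$
$$v_i(y)-(1-\varepsilon)p(y)\ge v_i(x)-(1-\varepsilon+\varepsilon^2)\rho.$$
Adding proves the claim. She therefore pays at least $(1-\varepsilon)^2\rho$. The lemma follows because $(1-\varepsilon)^2(1-\varepsilon^2)\ge1-3\varepsilon$. ∎

Next we show that a high score exists.

**Lemma 4.** *For some shift, there is a layered pricing with score at least $(1-5\varepsilon)R^*$.*

*Proof.* Let $p^*$ be any grid pricing, and choose the shift uniformly at random. Obtain $\bar p$ by rounding each positive finite component value of $(1-\varepsilon)p^*$ down to a level. Obtain $p$ from $\bar p$ by raising each banned level to the next unbanned one. Then $p$ is layered, $p\ge\bar p$, and
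$$(1-\varepsilon-\varepsilon^2)p^*\le\bar p\le(1-\varepsilon)p^*.$$

Buyers $i$ who pay less than $\varepsilon\mu_i/n$ at $p^*$ contribute at most $\varepsilon R^*$ in total. Consider any other buyer, with choice $x$ and payment $\rho$ at $p^*$. With probability at least $1-ka/T=1-\varepsilon$, none of the values $\bar p_j(x_j)$ is banned. Assume this happens.

The largest of these values lies in $[\rho/(2k),\rho]$, so it belongs to a relevant window $s$ with $\ell_s\le\rho$. We have $p^s(x)\le(1-\varepsilon)\rho$. By (3), every bundle $y$ satisfies
$$p^s(y)\ge\bar p(y)-kh_{s-1}\ge(1-\varepsilon-\varepsilon^2)p^*(y)-\varepsilon^2\rho.\tag{4}$$

Let $y$ be her choice at $p^s$. We claim that $p^*(y)\ge(1-2\varepsilon)\rho$. We may assume $p^*(y)<\rho$, so that $y$ is affordable at $p^*$. Then
$$v_i(x)-\rho\ge v_i(y)-p^*(y),\qquad v_i(y)-p^s(y)\ge v_i(x)-(1-\varepsilon)\rho.$$
Adding and applying (4) gives
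$$\varepsilon\rho\le p^*(y)-p^s(y)\le(\varepsilon+\varepsilon^2)p^*(y)+\varepsilon^2\rho,$$
which proves the claim. Substituting the claim into (4) gives $q_i(p^s)\ge(1-3\varepsilon)\rho$.

The expected score is therefore at least $(1-\varepsilon)(1-3\varepsilon)(R_w(p^*)-\varepsilon R^*)$. The score takes only finitely many values, so letting $R_w(p^*)$ approach $R^*$ proves the lemma. ∎

*Proof of Theorem 2.* We maximize the score for each shift. The score is unchanged if component values below the relevant windows are set to $0$ and those above them are set to $\infty$.

For $\lambda=0$, and for each level $\lambda$ in a relevant window, let $t(\lambda)$ be the grid bundle with
$$t_j(\lambda)=\max\{x_j:p_j(x_j)\le\lambda\}.$$
The pricings under consideration correspond exactly to the coordinatewise non-decreasing sequences $(t(\lambda))_\lambda$. The layer $p^s$ is determined by the terms in window $s$ together with the one preceding term.

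Maximizing the score is thus a longest-path problem. A vertex records a window and its last term. An edge specifies the terms of the next window $s$ and has weight $R_w(p^s)$. There are at most $(L+1)^{kT}$ edges per window, and each weight is computed by enumerating the grid bundles.

We return $(1-\varepsilon)p$ for the best $p$ found. By Lemmas 3 and 4, it earns at least $(1-8\varepsilon)R^*$. Rescaling $\varepsilon$ completes the proof. ∎

The possible outputs form a finite set $\mathcal P_B$ of pricings of polynomial bit length. This set does not depend on the weights.

### A.4 Proof of the Main Theorem

**Lemma 5.** *One can find in polynomial time a solution of LP (1) with polynomial support and value at least $(1-\varepsilon)^2\mathrm{OPT}_L$.*

*Proof.* For a target $\lambda$, consider the dual system
$$0\le w\le1,\qquad\beta\ge0,\qquad\sum_i(1-w_i)b_i+\sum_B\beta_B\le\lambda,$$
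$$\beta_B\ge\sum_iw_iq_{iB}(\pi)\qquad\forall B,\ \pi\in\mathcal P_B.$$
Run the ellipsoid method. At a point satisfying the first line, apply Theorem 2 to each block and test the constraints of the returned pricings. If none is violated, then Lemma 1 shows that every grid pricing satisfies
$$R(p)\le\sum_i\big((1-w_i)b_i+w_iQ_i(p)\big)\le\frac\lambda{1-\varepsilon}.$$

So if $\lambda<(1-\varepsilon)\mathrm{OPT}_L$, a violated constraint is found at every step. The method then ends with a polynomial-size infeasible subsystem. By duality, LP (1) restricted to the corresponding pricings has value above $\lambda$.

Since $\omega\le\mathrm{OPT}_L\le\sum_ib_i$, we can try polynomially many targets spaced by factors of $1-\varepsilon$. One of them lies in $[(1-\varepsilon)^2\mathrm{OPT}_L,(1-\varepsilon)\mathrm{OPT}_L)$. ∎

**Lemma 6.** *Let $Q$ be a sum of independent random variables $X_B\in[0,b]$, and let $\mu=\mathbb EQ$. Then*
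$$\mathbb E\min(b,Q)\ge(1-1/e)\min(b,\mu).$$
*If all $X_B\le\delta b$, where $0<\delta\le1$, then $1-1/e$ can be replaced by $1-\sqrt\delta/2$.*

*Proof.* Assume $b,\mu>0$. We have $\min(1,Q/b)\ge1-\prod_B(1-X_B/b)$. The expectation of the right side is at least $1-e^{-\mu/b}\ge(1-1/e)\min(1,\mu/b)$.

For the second claim, scale the variables down if necessary so that $\mu\le b$. Put
$$Y=Q-\mu+\sqrt\delta\mu,\qquad D=b-\mu+\sqrt\delta\mu\ge\sqrt\delta\,b.$$
Then $\min(b,Q)=Q-(Y-D)^+\ge Q-Y^2/(4D)$. The claim follows from
$$\mathbb EY^2=\operatorname{Var}Q+\delta\mu^2\le2\delta b\mu.\qquad∎$$

*Proof of Theorem 1.* Take the solution from Lemma 5. Independently for each block, choose $\pi$ with probability $z_{B\pi}$, and choose the zero pricing with the remaining probability. Call the result $p$. Since $q_{iB}\le b_i$, Lemmas 2, 5 and 6 give
$$\mathbb E\sum_i\min(b_i,Q_i(p))\ge(1-1/e)(1-4\varepsilon)\mathrm{OPT}.$$
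By Lemma 1, the pricing $p/2$ earns at least half of this amount. This proves part 1 in expectation.

In part 2, we have $q_{iB}\le v_{iB}(\mathbf 1)\le\delta b_i$. Lemma 1 with $\alpha=1$ gives $r_i(p)\ge(1-\delta)\min(b_i,Q_i(p))$. We output $p$ itself and use the second bound of Lemma 6, noting that $(1-\delta)(1-\sqrt\delta/2)\ge1-2\sqrt\delta$.

The proof of Lemma 6 bounds $\min(b,Q)$ from below by a product expression and by a quadratic. Conditional expectations of both are computable in polynomial time, so the rounding can be made deterministic.

Part 3 follows from Lemma 2 and Theorem 2. ∎

## B Details on Convex Prices

### B.1 The Algorithm

*Proof of Theorem 3, part 1.* By Fact 1, every convex pricing satisfies $r_i(p)=\min(b_i,Q_i(p))$. It suffices to prove the analogue of Theorem 2 for convex pricings of one dataset. Section A.4 then applies to convex pricings, without the final halving.

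Fix a dataset, and write $v_i$ for buyer $i$'s valuation of it. Let $R^*$ be the supremum over convex $p$ of
$$\sum_iw_i\min\big(b_i,r(p\mid v_i,\infty)\big).$$
Let $S$ be the set of positive slopes of the valuations. Let $\mu_i$ be the smaller of $b_i$ and the value of buyer $i$'s first linear piece. Discard buyers with $\mu_i=0$. A linear price equal to her first slope earns at least $\mu_i$ from buyer $i$, so $R^*\ge w_i\mu_i$. The largest such $\mu_i$ over all datasets replaces $\omega$ in Lemma 5. All derivatives below are left derivatives.

A *shard list* consists of endpoints $0=X_0<X_1<\dots<X_N\le1$ and slopes $\sigma_1\le\dots\le\sigma_N$ in $S$, where $N\le n$. It defines a PLC pricing, continued to $1$ with the last slope. Put
$$z_t=X_t-X_{t-1},\qquad P_t=\sum_{u\le t}\sigma_uz_u.$$
Buyer $i$ *accepts* shard $t$ if $v_i'(X_t)\ge\sigma_t$. By concavity, the accepted shards form a prefix. If $t$ is her last accepted shard, her utility is non-decreasing on $[0,X_t]$, so she pays at least $\min(b_i,P_t)$. Call the weighted sum of these lower bounds the *score* of the list.

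Every convex pricing $p$ is matched by a list. Take as endpoints the unbudgeted choices of the buyers who pay a positive amount. Let $\sigma_t$ be the least element of $S$ that is at least $p'(X_t)$. A buyer choosing $X_t$ has $v_i'(X_t)\ge p'(X_t)>0$, so $\sigma_t$ exists and she accepts shard $t$. Convexity gives $P_t\ge p(X_t)$. The score is therefore at least the weighted revenue of $p$.

We now round the list. Delete every shard shorter than $\theta=\varepsilon\min_i\mu_i/(n^2\max S)$, and shift the others left. Accepted shards that remain are still accepted, so the score drops by at most $\varepsilon R^*$.

Let $\lceil\cdot\rceil_G$ and $\lfloor\cdot\rfloor_G$ denote rounding to integer powers of $1+\varepsilon/n$. For the remaining list, set $\widehat X_0=\widehat P_0=0$ and
$$\widehat X_t=\big\lceil\widehat X_{t-1}+(1-\varepsilon)z_t\big\rceil_G,\qquad\widehat P_t=\big\lfloor\widehat P_{t-1}+\sigma_t(\widehat X_t-\widehat X_{t-1})\big\rfloor_G.$$
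Since $(1+\varepsilon/n)^n(1-\varepsilon)\le1$, induction gives $\widehat X_t\le X_t$ and $\widehat P_t\ge(1-\varepsilon)^2P_t$. Thus acceptance is again preserved. Moreover, $\widehat P_t$ is at most the true price of the first $t$ new shards.

For $\varepsilon\le1/2$, every $\widehat X_t$ with $t\ge1$ lies in $[\theta/2,1]$. Hence there are polynomially many states $(t,\sigma_t,\widehat X_t,\widehat P_t)$. Give the transition that appends shard $t$ the reward
$$\sum_{i:\ v_i'(\widehat X_t)\ge\sigma_t}w_i\big(\min(b_i,\widehat P_t)-\min(b_i,\widehat P_{t-1})\big).$$
Each buyer's rewards telescope, so every path has reward at most the weighted revenue of its pricing. The rounding shows that the longest path has reward at least $(1-\varepsilon)^3R^*$. ∎

### B.2 Hardness

We use Feige's theorem [Fei98] in the grouped form found in [FV10, KPV13].

**Fact 3.** For every $\varepsilon>0$ there is a constant $A$ with the following property. Given a universe $U$ and sets $S_{t,a}\subseteq U$, for $t\in[N]$ and $a\in\mathbb Z_A$, it is NP-hard to distinguish between these cases:

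- **Yes:** there are indices $a(t)$ such that $\bigcup_tS_{t,a(t)}=U$.
- **No:** any $\ell\le2N$ sets cover at most a $1-(1-1/N)^\ell+\varepsilon$ fraction of $U$.

We may assume that $N$ is large, since otherwise exhaustive search applies. Take the tangent to $1-e^{-x}$ at $x=1$. In the No case, any $\ell$ sets then cover a fraction at most
$$1-\frac2e+\frac\ell{eN}+2\varepsilon.\tag{5}$$
This also holds for $\ell>2N$, where (5) exceeds $1$.

*Proof of Theorem 3, parts 2 and 3.* Create a dataset $j=(t,a)$ for each set, so $m=NA$. For each *class* $s\in\{1,\dots,A\}$, put $T_{js}=S_{t,a+s}$. Let $K=\lceil m/\varepsilon\rceil$.

For every class $s$ and element $u\in U$, create $K^{A-s}$ buyers with budget $K^s$ and valuation
$$\sum_{j:\ u\in T_{js}}f_s(x_j),\qquad f_s(x)=K^s\min(1,K^sx).$$
The instance has polynomial size, and its total budget is $W=A|U|K^A$.

In the Yes case, assign dataset $(t,a)$ to the class $s$ with $a+s\equiv a(t)\pmod A$, and give it the linear price $K^{2s}$. The sets assigned to each class cover $U$. So every buyer of class $s$ has a dataset on which she would spend $K^s$. By Fact 1, the revenue is $W$.

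In the No case, take any pricing. Call $j$ *active* for class $s$ if $r(p_j\mid f_s,\infty)>K^{s-1}$. The purchased quantity $x$ then satisfies $K^{2s}x>K^{s-1}$, so $x>K^{-(s+1)}$. This quantity costs at most $K^s$ and gives every class $s'>s$ its full value. Such a class pays at most $K^s\le K^{s'-1}$ for $j$. Each dataset is therefore active for at most one class.

Consider a buyer of class $s$ whose element lies in no active set $T_{js}$. By Fact 1, she pays at most $mK^{s-1}\le\varepsilon K^s$. If $\ell_s$ datasets are active for class $s$, then $\sum_s\ell_s\le NA$, and (5) gives
$$R(p)\le|U|K^A\sum_s\Big(1-\frac2e+\frac{\ell_s}{eN}+3\varepsilon\Big)\le\Big(1-\frac1e+3\varepsilon\Big)W.$$
This proves part 2.

For part 3, use $f_s(x)=K^sx$ instead, with the linear price $K^s$ in the Yes case. A linearly priced dataset is active for class $s$ exactly when its price lies in $(K^{s-1},K^s]$. It is again active for at most one class, and the same calculation applies. ∎

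## C Details on the Dichotomy

We prove Theorem 4.

### C.1 One Curve

Let $\mathcal F=\{f\}$, and let $\bar x$ be the first point where $f$ equals $1$. Quantities beyond $\bar x$ add no value, so their prices do not affect payments. On $[0,\bar x]$, the substitution $y_j=f(x_j)$ is an increasing homeomorphism that makes every valuation linear. Compute an optimal pricing $\widehat p$ for the linear instance by Fact 2. Then $p_j=\widehat p_j\circ f$ is optimal for the original instance.

### C.2 Two Curves

We reduce from positive 1-in-3 SAT. Each clause consists of three distinct variables and is satisfied when exactly one is true. By the PCP theorem [ALM+98] and Schaefer's local reduction [Sch78], there is a constant $\zeta>0$ such that it is NP-hard to distinguish satisfiable instances from those in which every assignment violates at least a $\zeta$ fraction of the clauses.

**The gadget.** Choose $f,g\in\mathcal F$ with $g>f$ somewhere, and let $(x_0,x_1)$ be a maximal open interval on which $g>f$. Put
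$$\alpha=f(x_0)=g(x_0),\qquad\beta=f(x_1)=g(x_1),\qquad c=2\alpha+\beta.$$
Then $\alpha<\beta$. Define
$$h(x)=\min(f(x),\beta)+\min(1-g(x),1-\alpha).$$
We have $h(x)\le1$, with equality only if $f(x)=g(x)\in\{\alpha,\beta\}$. This is clear at $x_0$, and there are three other cases.

- If $x<x_0$, then $f(x)<\alpha$, so $h(x)<1$.
- If $x_0<x<x_1$, then $h(x)\le f(x)+1-g(x)<1$.
- If $x\ge x_1$, then $h(x)\le\beta+1-g(x)\le1$. Equality forces $x=x_1$ or $\beta=1$, and hence $f(x)=g(x)=\beta$.

For $\xi\in[0,1]^3$, put
$$\Phi(\xi)=\sum_jh(\xi_j)+\min\Big(\sum_jf(\xi_j),\,c\Big)+\min\Big(\sum_j(1-g(\xi_j)),\,3-c\Big).$$
Then $\Phi\le6$. Equality requires $f(\xi_j)=g(\xi_j)\in\{\alpha,\beta\}$ for each $j$, and that these three values sum to $c$. So exactly one of them is $\beta$.

Call a quantity $x$ *true* if $f(x)\ge(\alpha+\beta)/2$. Near any point where $\Phi=6$, exactly one coordinate is true. By compactness, there is $\eta>0$, depending only on $f$ and $g$, such that
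$$\Phi(\xi)\le6-\eta\quad\text{unless exactly one coordinate of }\xi\text{ is true}.\tag{6}$$

**The instance.** Fix an integer $K\ge28/(\zeta\eta)$. Create one dataset per variable. For each clause $C$, create the following buyers.

| Type | Copies | Valuation | Budget |
|---|---|---|---|
| poor | $K$ for each $j\in C$ | $f(x_j)$ | $\lceil K\beta\rceil/K$ |
| poor | $K$ | $\sum_{j\in C}f(x_j)$ | $\lceil Kc\rceil/K$ |
| rich | $1$ for each $j\in C$ | $Kg(x_j)$ | $\lceil K(1-\alpha)\rceil+1$ |
| rich | $1$ | $K\sum_{j\in C}g(x_j)$ | $\lceil K(3-c)\rceil+3$ |

All coefficients and budgets are rational constants.

**Completeness.** Take a satisfying assignment. Let $(\xi_j,y_j)$ be $(x_1,\beta)$ if variable $j$ is true, and $(x_0,\alpha)$ otherwise. For $x>0$, set
$$p_j(x)=\begin{cases}y_j&\text{if }x\le\xi_j,\\ y_j+K(1-y_j)&\text{if }x>\xi_j.\end{cases}$$
We have $f-p_j\le0$, with equality at $\xi_j$. We also have $Kg-p_j\le(K-1)y_j$, with equality at $1$. Without budgets, it is therefore optimal for poor buyers to take $\xi_j$ of each dataset they value, and for rich buyers to take all of it.

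In every clause $\sum_{j\in C}y_j=c$, so these purchases are affordable. The revenue per clause is at least $2Kc+2K(3-c)=6K$.

**Soundness.** Take any pricing. Let $\xi_j$ be the choice in dataset $j$ of an unbudgeted buyer with valuation $f$. She pays $p_j(\xi_j)\le f(\xi_j)\le1$. An unbudgeted buyer with valuation $Kg$ can obtain utility at least $Kg(\xi_j)-1$. She therefore pays at most $K(1-g(\xi_j))+1$.

By Fact 1, the buyers of clause $C$ pay at most
$$K\Phi\big((\xi_j)_{j\in C}\big)+14.$$
The four rows of the table contribute $3$, $1$, $6$ and $4$ to the additive term. If every assignment violates a $\zeta$ fraction of the clauses, then (6) bounds the average revenue per clause by
$$K(6-\zeta\eta)+14\le K(6-\zeta\eta/2).$$
This is a constant factor below $6K$. ∎

## D Details on Correlated Datasets

We prove Theorem 5.

### D.1 The Flat Fee

No buyer pays more than $c_i=\min(b_i,v_i(\mathbf 1))$. Sort these numbers so that $c_1\ge\dots\ge c_n$. Charging $c_i$ for every nonzero bundle earns at least $ic_i$. The best of these fees earns at least $\max_iic_i\ge\sum_ic_i/H_n$.

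### D.2 Encoding a Formula in the Noise

Take a 3-SAT formula with $N$ clauses, and let $\delta=\varepsilon/(3n^2)$, where we may assume $\varepsilon<1$. For each $i\in[n]$, create a set $X_i$ with one dataset for each occurrence of a literal in the formula.

A *gate* is a collection of disjoint groups of datasets. A set $S$ *opens* a gate if it meets all of its groups. Buyer $i$ has the following gates.

- Her *own gate* has one group per clause, consisting of that clause's occurrences in $X_i$.
- For each $k>i$ and each variable $z$, she has a gate with two groups: the occurrences of $z$ in $X_k$, and those of $\neg z$ in $X_k$.

Her nonempty groups partition $X_i\cup\dots\cup X_n$. Let $\chi_i(S)$ be $1$ if $S$ opens one of her gates, and $0$ otherwise.

Write $\lambda(G)=\sum_{j\in G}\lambda_j$. Let $A_i$ be the matrix whose rows are the following linear forms:

- $\lambda(G)-\lambda(G')$, for every two groups $G,G'$ in a common gate of buyer $i$;
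- $\lambda_j$, for every $j\in X_1\cup\dots\cup X_{i-1}$.

With $M=\lceil m^2/\delta\rceil$, define the positive definite matrix
$$\Sigma_i=i\,\mathbf 1\mathbf 1^{\mathsf T}+MA_i^{\mathsf T}A_i+I/M.$$

**Lemma 7.** *For every $S$, we have $F_i(S)\le1/i$ and $|F_i(S)-\chi_i(S)/i|\le\delta$.*

*Proof.* If $\sum_j\lambda_j=1$, then
$$\lambda^{\mathsf T}\Sigma_i\lambda=i+M\|A_i\lambda\|^2+\|\lambda\|^2/M.$$
This gives $F_i\le1/i$.

Suppose $S$ opens a gate. Choose one member of $S$ from each of its groups, and let $\lambda$ be uniform on these members. Then $A_i\lambda=0$ and $\|\lambda\|\le1$. Hence $F_i(S)\ge1/(i+1/M)\ge1/i-\delta$.

Suppose instead that $S$ opens no gate, and let $\lambda$ be supported on $S$ with sum $1$. Every gate has a group of sum zero. So every group sum, and every coordinate outside the groups, has absolute value at most $\|A_i\lambda\|$. At most $m$ of these numbers are nonzero, and they add up to $1$. Thus $\|A_i\lambda\|\ge1/m$, and $F_i(S)\le m^2/M\le\delta$. ∎

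All values are at most $1$, so the unit budgets never affect a choice.

### D.3 The Revenue Gap

**Satisfiable formulas.** Fix a satisfying assignment. Let $S_i\subseteq X_i$ contain one true occurrence from each clause. Give each dataset in $S_i$ the linear price $(1/i-3\delta)/N$, and give every other dataset the linear price $2$.

By (2), buyer $i$'s utility for $x$ is the average of her utilities for the sets $\{j:x_j>t\}$. We compare these sets.

- The set $S_i$ has utility at least $2\delta$.
- A set containing a dataset outside $\bigcup_kS_k$ has negative utility.
- A subset of $\bigcup_kS_k$ that does not contain $S_i$ opens none of her gates, so it has utility at most $\delta$.

Every optimal bundle therefore contains all of $S_i$. The revenue is at least $H_n-3n\delta\ge H_n-\varepsilon$.

**Unsatisfiable formulas.** A set that opens the own gate of buyer $i+1$ contains a literal from every clause. Since the formula is unsatisfiable, it contains two complementary occurrences in $X_{i+1}$, and so opens a gate of buyer $i$. Every other gate of buyer $i+1$ is also a gate of buyer $i$. Hence $\chi_i\ge\chi_{i+1}$.

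Take any bundle pricing. Let $x^i$, $u_i$ and $r_i$ be the choice, utility and payment of buyer $i$. Put
$$a_i=\int_0^1\chi_i(\{j:x^i_j>t\})\,dt\in[0,1].$$
By Lemma 7, $r_i\le a_i/i+\delta-u_i$. Buyer $i$ could purchase $x^{i+1}$, so
$$u_i\ge\frac{a_{i+1}}i-\delta-r_{i+1}\ge u_{i+1}+\frac{a_{i+1}}{i(i+1)}-2\delta.$$
Since $u_n\ge0$, it follows that
$$\sum_iu_i\ge\sum_i\sum_{k>i}\frac{a_k}{(k-1)k}-2n^2\delta=\sum_{k\ge2}\frac{a_k}k-2n^2\delta.$$
Therefore $\sum_ir_i\le a_1+3n^2\delta\le1+\varepsilon$. ∎

## E Details on the Linearity Gap

We prove Theorem 6. Assume that $n$ is large.

### E.1 Lower Bound

Let $K=\lceil\ln n\rceil$ and $h=\lfloor\ln n/\ln K\rfloor$. There is one dataset. For $s=1,\dots,h$, class $s$ consists of $K^{h-s}$ buyers with value $K^s$ and budget $K^s/h$. This uses at most $K^h\le n$ buyers, and we give the remaining buyers value zero.

Use the slopes $K,K^2,\dots,K^h$ on segments of length $1/h$. By Fact 2, every buyer in the $h$ classes exhausts her budget. Thus $\mathrm{OPT}\ge K^h$.

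For a linear price, let $s$ be the lowest class that buys. This class pays at most $K^h/h$ in total, and every buyer in a higher class pays at most $K^s$. Hence
$$\mathrm{LIN}\le K^h\Big(\frac1h+\frac1{K-1}\Big).$$
Since $h=o(K)$, the gap is at least $(1-o(1))h=(1-o(1))\ln n/\ln\ln n$.

### E.2 Upper Bound

Take an optimal pricing given by independent slopes $P_j$ as in Fact 2. Let $\rho_i$ be buyer $i$'s payment, and put $D=\ln n/(\ln\ln n)^2$.

Buyers with $\rho_i\le\mathrm{OPT}/(n\ln n)$ contribute at most $\mathrm{OPT}/\ln n$. We divide the others into two kinds.

**Buyers with $\max_j\tau_{ij}\le D\rho_i$.** Use $(P_1,\dots,P_m)$ as a random linear pricing. The variables
$$X_j=P_j\mathbf 1(P_j\le\tau_{ij})/D$$
are independent, lie in $[0,\rho_i]$, and have total mean at least $\rho_i/D$. Buyer $i$ pays at least $\min(\rho_i,\sum_jX_j)$. By Lemma 6, her expected payment is at least $\rho_i/(2D)$. These buyers therefore contribute at most $2D\cdot\mathrm{LIN}$ to $\mathrm{OPT}$.

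**Buyers with $\max_j\tau_{ij}>D\rho_i$.** Their payments $\rho_i$ lie in $\lceil\log_D(n\ln n)\rceil$ intervals of the form $(q/D,q]$. Fix one interval, and give every dataset the linear price $q$. A buyer with $\rho_i$ in this interval values some dataset above $q$, so she pays at least $\min(b_i,q)\ge\rho_i$. Each interval therefore contributes at most $\mathrm{LIN}$.

Adding the contributions,
$$\Big(1-\frac1{\ln n}\Big)\mathrm{OPT}\le\Big(2D+\Big\lceil\frac{\ln(n\ln n)}{\ln D}\Big\rceil\Big)\mathrm{LIN}=(1+o(1))\frac{\ln n}{\ln\ln n}\,\mathrm{LIN}.\qquad∎$$
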